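\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal{N}}

\title{A Short Proof of the Representation Theorems for\\ Relative Maximum Likelihood Updating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Cheng's axiomatization of Relative Maximum Likelihood (RML) updating for Maxmin Expected Utility preferences. The ex-ante comparisons in the axioms reduce to two numbers, and the RML rules correspond to the rays of a quadrant in the resulting plane. One act selects a ray, and rescaling that act determines the entire conditional preference. A single lemma covers both an event-dependent and a constant parameter. The argument also shows that the original statements need two corrections. The parameter is unique exactly when full Bayesian and maximum likelihood updating disagree. The axiom intended to make it constant does so except for an explicit class of sets of priors, and a small amendment of the axiom removes the exception.
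\end{abstract}

\section{Introduction}

A decision-maker (DM) who holds a set of priors $C$ and learns an event $E$ has to choose which priors to update. Under \textbf{full Bayesian (FB)} updating she keeps all of them. Under \textbf{Maximum Likelihood (ML)} updating she keeps only $C^*(E)\equiv\arg\max_{p\in C}p(E)$. The \textbf{Relative Maximum Likelihood (RML)} rule of \citet{cheng} interpolates between the two, by conditioning the priors in
\[
C_\alpha(E)\equiv\alpha C^*(E)+(1-\alpha)C,\qquad \alpha\in[0,1].
\]

Cheng's main result is a preference foundation for this rule. His Theorem 3.3 states that two axioms, CR-UO and DC-CS, characterize it when $\alpha$ may depend on the event. His Theorem 3.4 adds a third axiom, EC, to make $\alpha$ constant.\footnote{All numbering, and all comments on Cheng's statements, refer to the arXiv version of his paper.} The original proof, which is the only one I know of, attaches a coefficient to every act and then shows that these coefficients agree. To compare two of them, it deforms both acts until two indifferences hold simultaneously. The deformation is found by an intermediate value argument, and has to be constructed again for two events.

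The proof given here takes $\alpha$ from one act and verifies the resulting rule directly. When any other act is measured from the value \emph{that this rule predicts for it}, the two required indifferences become proportional equations. Rescaling the first act solves both at once, whether or not the two acts are conditioned on the same event.

The equivalence in Cheng's Theorem 3.3 is proved as he states it. Two other parts of his statements are false in general, and I prove their sharp forms. First, ambiguity about the probability of $E$ does not make $\alpha$ unique; the exact condition is that FB and ML disagree. Second, EC cannot link an event that some prior regards as certain with an event that no prior regards as certain. I prove the equivalence in his Theorem 3.4 for every $C$ for which it is true, and for all $C$ after a small change to EC.

Section \ref{pre} fixes the framework and Section \ref{rml} states the theorems. Section \ref{ex} shows that both corrections are unavoidable. Section \ref{lit} discusses earlier work, and Section \ref{end} closes. Complete proofs are in Appendix \ref{proofs}. They rely on no result from Cheng's paper.

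\section{Preliminaries}\label{pre}

\subsection{Set up}

The framework is Cheng's. There is a measurable space of states $(\Omega,\Sigma)$, a set $X$ of simple lotteries called consequences, and the set $\mathcal F$ of simple acts $f:\Omega\to X$. The act $f_Eg$ agrees with $f$ on $E$ and with $g$ elsewhere. The ex-ante preference $\succsim$ has the Maxmin Expected Utility (MEU) representation \citep{gs89}
\[
U(f)=\min_{p\in C}\int u(f)\,dp,
\]
where $u$ is affine and $C$ is a nonempty, convex, weak* closed set of finitely additive probabilities. Cheng's standing assumption is maintained.

\begin{assumption}\label{as}
The interval $u(X)$ has no upper bound, and the extreme points of $C$ are finite in number.
\end{assumption}

Normalize $u$ so that $0$ is interior to $u(X)$. Let $L$ be the space of real-valued simple measurable functions. For $\varphi\in L$, every small enough positive multiple of $\varphi$ equals $u(f)$ for some act $f$.

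Write $p^*(E)\equiv\max_{p\in C}p(E)$. Let $\N$ be the family of \emph{strict nonnull} events, those with $p(E)>0$ for all $p\in C$. For each $E\in\N$, the conditional preference $\succsim_E$ is represented by $f\mapsto I_E(u(f))$, where
\[
I_E(\varphi)\equiv\min_{p\in C_E}\int\varphi\,dp\qquad(\varphi\in L)
\]
and $C_E$ is a closed convex set of probabilities concentrated on $E$. All axioms are imposed on events in $\N$.

\subsection{Sufficiently Good Consequences}

\begin{definition}\label{good}
A consequence $z$ is \textbf{sufficiently good} for $E\in\N$ and $f\in\mathcal F$ if $z\succsim_E f$ and the minimum defining $U(f_Ez)$ is attained in $C^*(E)$.
\end{definition}

To see that such consequences exist, write
\begin{equation}\label{h}
U(f_Ez)=(1-p^*(E))u(z)+h(u(z)),\qquad
h(s)\equiv\min_{p\in C}\Big[\int_Eu(f)\,dp+(p^*(E)-p(E))s\Big].
\end{equation}
The bracket is constant in $s$ for $p\in C^*(E)$, and increases to infinity for every other $p$. The minimum can be taken over the finitely many extreme points of $C$, one of which lies in $C^*(E)$. Hence it is attained in $C^*(E)$ for large $s$, and once this happens it remains so as $s$ grows. Thus sufficiently good consequences exist, and anything better than one is again sufficiently good.

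For each $E$ and $f$, fix any sufficiently good consequence $\bar x_{E,f}$ and call it the \emph{threshold}. This is the form in which Cheng constructs and uses thresholds. He also describes them through the ex-ante preference alone, and Appendix \ref{thr} checks that the results are the same under that description.

\section{Relative Maximum Likelihood Updating}\label{rml}

\subsection{Representations}

For $E\in\N$ and $\alpha\in[0,1]$, the conditional value prescribed by RML is
\[
J_{E,\alpha}(\varphi)\equiv\min_{p\in C_\alpha(E)}\frac1{p(E)}\int_E\varphi\,dp .
\]

\begin{definition}
The parameter $\alpha$ \textbf{represents} $\succsim_E$ if $I_E(u(f))=J_{E,\alpha}(u(f))$ for all $f\in\mathcal F$. The conditional preferences are represented by \textbf{Contingent RML} if each $\succsim_E$, $E\in\N$, is represented by some $\alpha[E]$. They are represented by \textbf{RML} if one $\alpha$ represents them all.
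\end{definition}

By rescaling, $\alpha$ represents $\succsim_E$ if and only if $I_E=J_{E,\alpha}$ on all of $L$. FB and ML are the cases $\alpha=0$ and $\alpha=1$. Call $E\in\N$ \textbf{separating} if they disagree at $E$, that is, if $J_{E,0}\ne J_{E,1}$. Since $C^*(E)\subseteq C_\alpha(E)\subseteq C$, all parameters give the same functional at an event that is not separating.

\subsection{Preference Foundation}

The first two axioms of \citet{cheng} concern one event $E\in\N$ at a time. They are required for all acts $f,g$ and consequences $x$.

\medskip
\textbf{Axiom CR-UO} (Contingent Reasoning with Undershooting and Overshooting).

Whenever $f\sim_Ex$, both $x\succsim f_Ex$ and $f_E\bar x_{E,f}\succsim x_E\bar x_{E,f}$.

\medskip
\textbf{Axiom DC-CS} (Dynamic Consistency given Conditional certainty equivalent and Sufficiently good consequences).

Let $f\sim_Ex$, and let $z$ be the better of $\bar x_{E,f}$ and $\bar x_{E,g}$. If $f_Ex\sim g_Ex$ and $f_Ez\sim g_Ez$, then $f\sim_Eg$.

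\begin{theorem}\label{cont}
Contingent RML represents the conditional preferences if and only if they satisfy CR-UO and DC-CS. The parameter $\alpha[E]$ is unique if and only if $E$ is separating.
\end{theorem}

\begin{proof}[Sketch of proof]
Measure an act from a consequence by putting $\varphi=u(f)-u(x)$. The ex-ante comparisons in the axioms depend only on the point
\begin{equation}\label{P}
P_E(\varphi)\equiv\big(a_E(\varphi),\,b_E(\varphi)\big)\equiv
\Big(\min_{p\in C}\int_E\varphi\,dp,\ \min_{p\in C^*(E)}\int_E\varphi\,dp\Big).
\end{equation}
The quadrant $a\le0\le b$ is the union of the rays
\begin{equation}\label{R}
R_\alpha\equiv\{t(-\alpha,1-\alpha):t\ge0\},\qquad\alpha\in[0,1],
\end{equation}
and RML with parameter $\alpha$ predicts $f\sim_Ex$ exactly when $P_E(\varphi)\in R_\alpha$.

By CR-UO, the points of actual conditional indifferences lie in this quadrant. Take a nonzero one, if there is any. It lies on some $R_\alpha$, and its multiples, which also come from actual indifferences, fill that ray. By DC-CS, every indifference that $\alpha$ predicts is therefore an actual one. As $\alpha$ predicts a certainty equivalent for every act, it represents $\succsim_E$.
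\end{proof}

Cheng's third axiom compares two events $E,F\in\N$.

\medskip
\textbf{Axiom EC} (Event Consistency).

Let $f\sim_Ex$, and let $z,z'\in X$ both be at least as good as each of $\bar x_{E,f}$, $\bar x_{E,g}$, $\bar x_{F,f}$, $\bar x_{F,g}$. If $f_Ex\sim g_Fx$ and
\begin{equation}\label{ec}
x_Ez\sim x_Fz',\qquad f_Ez\sim g_Fz',
\end{equation}
then $g\sim_Fx$.

\medskip
Divide $\N$ into two classes, $\N_1\equiv\{E\in\N:p^*(E)=1\}$ and $\N_{<}\equiv\N\setminus\N_1$. For $z\succsim x$, improving $z$ raises $U(x_Ez)$ when $E\in\N_<$ but has no effect when $E\in\N_1$. Across the two classes, the first indifference in \eqref{ec} thus cannot be arranged with $z,z'\succ x$. Allowing a constant side payment solves this problem.

\medskip
\textbf{Axiom EC$^+$} (Event Consistency with side payments).

As EC, with \eqref{ec} replaced by the premise that, for some $y,y'\in X$,
\begin{equation}\label{ecp}
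\tfrac12x_Ez+\tfrac12y\sim\tfrac12x_Fz'+\tfrac12y',\qquad
\tfrac12f_Ez+\tfrac12y\sim\tfrac12g_Fz'+\tfrac12y'.
\end{equation}

EC is the case $y=y'$. Call $C$ \textbf{regular} if one of the two classes contains all separating events. For instance, $C$ is regular whenever its members have the same null events, since then $C^*(E)=C$ for every $E\in\N_1$.

\begin{theorem}\label{const}
\begin{enumerate}
\item[(i)] For regular $C$, RML represents the conditional preferences if and only if they satisfy CR-UO, DC-CS and EC.
\item[(ii)] For arbitrary $C$, RML represents them if and only if they satisfy CR-UO, DC-CS and EC$^+$.
\end{enumerate}
In both cases, $\alpha$ is unique if and only if some event is separating.
\end{theorem}

The characterizations of FB by \citet{pires} and of ML by \citet[Theorem 2.7]{cheng} correspond to the two edges of the quadrant.

\begin{corollary}\label{edges}
Updating is FB if and only if $f\sim_Ex$ always implies $f_Ex\sim x$. It is ML if and only if $f\sim_Ex$ always implies $f_E\bar x_{E,f}\sim x_E\bar x_{E,f}$.
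\end{corollary}

\section{Identifying the Parameter: Two Examples}\label{ex}

Cheng's Theorems 3.3 and 3.4 assert uniqueness as soon as two priors disagree on the probability of the conditioning event. This fails under $\epsilon$-contamination, where FB and ML are known to coincide.

\begin{example}
Let $\Omega$ have three states, and let $C$ consist of the priors that give each state probability at least $1/4$. The priors disagree on every event other than $\emptyset$ and $\Omega$, yet no event is separating.
\end{example}

Indeed, take $p\in C$ and a nonempty $E$. Lower the probability of each state outside $E$ to $1/4$, and scale up $p$ on $E$ to restore total mass one. The new prior lies in $C^*(E)$ and has the same posterior as $p$. So FB and ML agree, and every $\alpha$ generates the same conditional preferences.

Cheng's Theorem 3.4 also asserts Theorem \ref{const}(i) without regularity. The next result gives the exact content of his three axioms.

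\begin{proposition}\label{two}
CR-UO, DC-CS and EC hold if and only if one parameter represents $\succsim_E$ for all $E\in\N_1$ and one, possibly different, represents $\succsim_E$ for all $E\in\N_<$. Consequently, the equivalence in Theorem \ref{const}(i) fails for every $C$ that is not regular.
\end{proposition}

\begin{example}
Let $\Omega=\{\omega_1,\omega_2,\omega_3\}$, and let $C$ be the segment joining $p=(\frac12,\frac12,0)$ and $q=(\frac14,\frac12,\frac14)$. Then $C$ is not regular.
\end{example}

The event $E=\{\omega_1,\omega_2\}$ lies in $\N_1$, with $C^*(E)=\{p\}$. The posterior probability of $\omega_1$ ranges over $[\frac13,\frac12]$ under FB and equals $\frac12$ under ML. The event $F=\{\omega_2,\omega_3\}$ lies in $\N_<$, with $C^*(F)=\{q\}$. The posterior probability of $\omega_3$ ranges over $[0,\frac13]$ under FB and equals $\frac13$ under ML. Both events are separating. A DM who uses FB on $\N_1$ and ML on $\N_<$ therefore satisfies all three of Cheng's axioms and has no RML representation.

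\section{Related Literature}\label{lit}

\subsection{Comparison with the Original Proof}

The rule, the axioms other than EC$^+$, and the representation theorems are due to \citet{cheng}. Some ingredients of the present proof are also his. The existence argument after Definition \ref{good} follows his Lemma A.2. The relation $(1-\alpha)a_E+\alpha b_E=0$ is a rewriting of the equation that defines his coefficient $\alpha[E,f]$, and he shows that this coefficient is invariant under mixing with constants. The passage from that relation to the RML formula is his Step 4. It is an instance of the generalized Bayes rule of \citet{walley}, which describes a conditional lower expectation as the zero of an unconditional one. The same idea underlies \citet{pires}.

What is removed is the comparison of coefficients, which occupies most of Cheng's Steps 2 and 3 and nearly all of his proof of Theorem 3.4. That comparison involves shrinking one act, solving two equations for a mixture of another, estimating both endpoints for the intermediate value theorem, and proving a strict inequality that permits a cancellation. Here it is replaced by the fact that a ray consists of the multiples of any of its nonzero points.

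\subsection{Other Updating Rules}

\citet{gs93} axiomatize ML for preferences that are both MEU and Choquet. \citet{chengext} adapts RML to convex capacities and refers to his original argument for the constancy of the parameter. His uniqueness condition in that setting, that the two extreme rules differ, is the analogue of the one obtained here. A different compromise between FB and ML keeps the priors that pass a likelihood-ratio test. It is used by \citet{es}, axiomatized by \citet{kovach}, and contained in the model of \citet{hill}.

\section{Concluding Remarks}\label{end}

The proof gives each hypothesis one role. CR-UO places conditional indifferences in a quadrant. DC-CS says that the point $P_E(\varphi)$ decides whether an indifference holds, and EC$^+$ says that it decides in the same way at every event. Assumption \ref{as} serves only to express these statements through ex-ante choices. Of the conditional MEU functional, the argument uses only that it is positively homogeneous and commutes with the addition of constants.

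\appendix

\section{Proofs of Results}\label{proofs}

\subsection{The Ray Lemma}

Recall $P_E=(a_E,b_E)$ and $R_\alpha$ from \eqref{P} and \eqref{R}. Both $P_E$ and $I_E$ are positively homogeneous, and $a_E\le b_E$. Two observations will be used. The first is
\begin{equation}\label{ray}
J_{E,\alpha}(\varphi)=0\iff(1-\alpha)a_E(\varphi)+\alpha b_E(\varphi)=0\iff P_E(\varphi)\in R_\alpha .
\end{equation}
The sum in the middle is the minimum of $\int_E\varphi\,dp$ over $C_\alpha(E)$, and division by $p(E)>0$ preserves signs. This gives the first equivalence. For the second, the middle equation says that $P_E(\varphi)=t(-\alpha,1-\alpha)$ with $t=b_E(\varphi)-a_E(\varphi)\ge0$.

The second observation is that
\begin{equation}\label{zero}
\text{if one of $I_E$, $J_{E,\alpha}$ vanishes wherever the other does, then $I_E=J_{E,\alpha}$.}
\end{equation}
Indeed, both functionals satisfy $K(\varphi-c)=K(\varphi)-c$ for constants $c$. If $K'$ vanishes wherever $K$ does, then $0=K'(\varphi-K(\varphi))=K'(\varphi)-K(\varphi)$.

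\begin{lemma}\label{key}
Let $\mathcal E\subseteq\N$. One $\alpha$ represents $\succsim_E$ for all $E\in\mathcal E$ if and only if, for all $E,F\in\mathcal E$ and $\varphi,\psi\in L$,
\begin{align}
I_E(\varphi)=0\ &\Longrightarrow\ a_E(\varphi)\le0\le b_E(\varphi),\tag{S}\label{S}\\
I_E(\varphi)=0\ \text{ and }\ P_E(\varphi)=P_F(\psi)\ &\Longrightarrow\ I_F(\psi)=0.\tag{T}\label{T}
\end{align}
This $\alpha$ is unique if and only if $\mathcal E$ contains a separating event.
\end{lemma}

\begin{proof}
\textbf{Necessity.} By \eqref{ray}, at every $E\in\mathcal E$ one has $I_E(\varphi)=0$ if and only if $P_E(\varphi)\in R_\alpha$. Both conditions follow.

\textbf{Sufficiency.} Suppose first that $I_E(\varphi)=0$ and $P_E(\varphi)\ne(0,0)$ for some $E\in\mathcal E$ and $\varphi\in L$. By \eqref{S}, $P_E(\varphi)$ lies on some ray $R_\alpha$. Take any $F\in\mathcal E$ and any $\psi$ with $J_{F,\alpha}(\psi)=0$. By \eqref{ray}, $P_F(\psi)$ lies on the same ray, so
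\[
P_F(\psi)=tP_E(\varphi)=P_E(t\varphi)\qquad\text{for some }t\ge0 .
\]
As $I_E(t\varphi)=0$, condition \eqref{T} gives $I_F(\psi)=0$. Hence $I_F=J_{F,\alpha}$ by \eqref{zero}.

In the remaining case, $I_E(\varphi)=0$ implies $P_E(\varphi)=(0,0)$ at every $E\in\mathcal E$. The origin is on every ray, so \eqref{ray} and \eqref{zero} give $I_E=J_{E,\alpha}$ for every $\alpha$.

\textbf{Uniqueness.} If $\mathcal E$ contains a separating event, the second case is impossible. In the first case $\alpha$ is unique by \eqref{ray}, because a nonzero point lies on only one ray. If $\mathcal E$ contains no separating event, all parameters give the same functionals.
\end{proof}

\subsection{Proof of Theorem \ref{cont}}

Conditions \eqref{S} and \eqref{T} are unchanged when $\varphi$ and $\psi$ are multiplied by a common positive number. It is therefore equivalent to impose them only on functions of the form
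\[
\varphi=u(f)-u(x),\qquad\psi=u(g)-u(x)\qquad(f,g\in\mathcal F,\ x\in X),
\]
and this notation is kept from now on. Then $I_E(\varphi)=0$ means $f\sim_Ex$, and $I_F(\psi)=0$ means $g\sim_Fx$.

Let $z\succsim x$ be sufficiently good for $E$ and $f$. The minima defining $U(f_Ez)$ and $U(x_Ez)$ are both attained in $C^*(E)$, where $p(E)$ is constant. Their difference is thus $b_E(\varphi)$. Also $U(f_Ex)-u(x)=a_E(\varphi)$ by definition, so
\begin{equation}\label{dict}
P_E(\varphi)=\big(U(f_Ex)-u(x),\ U(f_Ez)-U(x_Ez)\big).
\end{equation}
Every axiom assumes $f\sim_Ex$, which gives $\bar x_{E,f}\succsim x$. So \eqref{dict}, and its counterpart for $g$, apply to all the comparisons in the axioms.

By \eqref{dict}, CR-UO is \eqref{S}. The two ex-ante indifferences in DC-CS say that $P_E(\varphi)=P_E(\psi)$, so DC-CS is \eqref{T} with $F=E$. Now apply Lemma \ref{key} with $\mathcal E=\{E\}$. \qed

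\subsection{Proof of Theorem \ref{const}}

\textbf{Part (ii).} The difference $u(y')-u(y)$ can be any real number. Hence \eqref{ecp} holds for some $y,y'$ if and only if
\[
U(f_Ez)-U(x_Ez)=U(g_Fz')-U(x_Fz').
\]
By \eqref{dict}, this equation and $f_Ex\sim g_Fx$ together say that $P_E(\varphi)=P_F(\psi)$. So EC$^+$ is \eqref{T}. Lemma \ref{key} with $\mathcal E=\N$ gives part (ii) and the claim on uniqueness.

\textbf{Part (i).} Necessity follows from part (ii). For sufficiency, the premise $x_Ez\sim x_Fz'$ of EC reads
\begin{equation}\label{cal}
(1-p^*(E))\,(u(z)-u(x))=(1-p^*(F))\,(u(z')-u(x)).
\end{equation}
Given \eqref{cal}, the other two ex-ante indifferences in EC say that $P_E(\varphi)=P_F(\psi)$. If $E$ and $F$ are in the same class, then $1-p^*(E)$ and $1-p^*(F)$ are both zero or both positive. In either case \eqref{cal} has a solution with $z,z'$ above all four thresholds. Thus EC implies \eqref{T} within each class, and Lemma \ref{key} gives one parameter for $\N_1$ and one for $\N_<$. If $C$ is regular, one class has no separating event, so its parameter can be set equal to the other. \qed

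\subsection{Proof of Corollary \ref{edges}}

By \eqref{dict}, the two conditions say that $I_E(\varphi)=0$ implies $a_E(\varphi)=0$ and $b_E(\varphi)=0$, respectively. Apply \eqref{ray} and \eqref{zero} with $\alpha=0$ and $\alpha=1$. \qed

\subsection{Proof of Proposition \ref{two}}

The proof of Theorem \ref{const}(i) derived the two parameters from the axioms without using regularity. Conversely, suppose the two parameters exist. Lemma \ref{key} gives \eqref{S}, and \eqref{T} within each class. Hence CR-UO and DC-CS hold, and so does EC within each class.

Let the premises of EC hold for $E$ and $F$ in different classes. Exactly one of $1-p^*(E)$ and $1-p^*(F)$ is zero, so \eqref{cal} forces $z\sim x$ or $z'\sim x$. By \eqref{dict}, the common point $P_E(\varphi)=P_F(\psi)$ then has equal coordinates. By \eqref{S} it is the origin, which lies on every ray. So $g\sim_Fx$ by \eqref{ray}, whatever the parameter at $F$. This proves EC.

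Finally, let $C$ be non-regular, and update by FB on $\N_1$ and by ML on $\N_<$. The three axioms hold. Each class contains a separating event, so by uniqueness a common parameter would have to equal both $0$ and $1$. \qed

\section{On Definition \ref{good}}\label{thr}

Cheng's Definition 2.6 calls $z$ a threshold for $E$ and $f$ if, for all consequences $x^*\succsim z\succsim x$ and $y\prec y'$ and all weights $\lambda$,
\begin{equation}\label{beh}
f_Ex^*\sim x_Ex^*\iff
\lambda f_Ex^*+(1-\lambda)y_Ey'\sim\lambda x_Ex^*+(1-\lambda)y_Ey'.
\end{equation}
Two degenerate cases must be excluded for this to have its intended meaning. If $\lambda=0$, the right side is always true. If $z\prec f_Ez$ and $\lambda>0$, both sides are always false, so very bad consequences would qualify. Accordingly, call $z$ a \emph{behavioral threshold} if $z\succsim f_Ez$ and \eqref{beh} holds for $\lambda\in(0,1]$.

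\begin{lemma}
Let $z\succsim f_Ez$. Then $z$ is a behavioral threshold if and only if the minimum defining $U(f_Ez)$ is attained in $C^*(E)$.
\end{lemma}

\begin{proof}
By the discussion of \eqref{h}, that minimum is attained in $C^*(E)$ if and only if $h$ is constant on $[u(z),\infty)$. Put $s=u(x^*)$ and $s'=s+\frac{1-\lambda}{\lambda}(u(y')-u(y))$, which ranges over $[s,\infty)$. Then \eqref{beh} reads
\[
h(s)=p^*(E)u(x)\iff h(s')=p^*(E)u(x).
\]
This holds if $h$ is constant on $[u(z),\infty)$. Conversely, $h(u(z))/p^*(E)$ is a weighted average of $u(z)$ and the values of $u(f)$, so it equals $u(x)$ for some $x$. Here $z\succsim x$ because $z\succsim f_Ez$. Taking this $x$ and $x^*=z$ shows that $h$ is constant on $[u(z),\infty)$.
\end{proof}

Now suppose the axioms are stated with behavioral thresholds. Let $z$ be the one chosen for $E$ and $f$, and let $f\sim_Ex$. In every equivalence of this paper that involves thresholds, each side implies $f_Ez\succsim x_Ez$. The axioms assert this directly. A representation gives $b_E(u(f)-u(x))\ge0$ by \eqref{ray}, and so, by the lemma,
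\[
U(f_Ez)\ge p^*(E)u(x)+(1-p^*(E))u(z)\ge U(x_Ez).
\]
In both cases $z\succsim f_Ez\succsim x_Ez$, which yields $z\succsim x$ since $E\in\N$. Thus $z$ is sufficiently good in the sense of Definition \ref{good}, and all the results apply unchanged.

\begin{thebibliography}{9}

\bibitem[Cheng(2021)]{chengext}
Cheng, X. (2021). Extended relative maximum likelihood updating of Choquet beliefs. arXiv:2109.02597.

\bibitem[Cheng(2022)]{cheng}
Cheng, X. (2022). Relative maximum likelihood updating of ambiguous beliefs. \emph{Journal of Mathematical Economics} 99, 102587. arXiv:1911.02678.

\bibitem[Epstein and Schneider(2007)]{es}
Epstein, L. G. and M. Schneider (2007). Learning under ambiguity. \emph{Review of Economic Studies} 74, 1275--1303.

\bibitem[Gilboa and Schmeidler(1989)]{gs89}
Gilboa, I. and D. Schmeidler (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics} 18, 141--153.

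\bibitem[Gilboa and Schmeidler(1993)]{gs93}
Gilboa, I. and D. Schmeidler (1993). Updating ambiguous beliefs. \emph{Journal of Economic Theory} 59, 33--49.

\bibitem[Hill(2022)]{hill}
Hill, B. (2022). Updating confidence in beliefs. \emph{Journal of Economic Theory} 199, 105209.

\bibitem[Kovach(2024)]{kovach}
Kovach, M. (2024). Ambiguity and partial Bayesian updating. \emph{Economic Theory} 78. arXiv:2102.11429.

\bibitem[Pires(2002)]{pires}
Pires, C. P. (2002). A rule for updating ambiguous beliefs. \emph{Theory and Decision} 53, 137--152.

\bibitem[Walley(1991)]{walley}
Walley, P. (1991). \emph{Statistical Reasoning with Imprecise Probabilities}. London: Chapman and Hall.

\end{thebibliography}

\end{document}
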